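\documentclass[10pt]{article}
\usepackage{a4,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}{Example}[section]
\newenvironment{example}{\begin{ex}\rm}{\hfill $\Diamond$ \end{ex}}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill $\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\begin{center}
{\bf \Large Exact solutions of nonlinear delay ordinary differential equations, their invariance and application to a traffic problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
{\bf Abstract}
\end{center}
\begin{quotation}
Lie group methods provide exact solutions of delay ordinary differential equations, but only very special ones. We show that for large classes of nonlinear equations this is a property of the equations and not of the method. We prove that an analytic solution of $P(d/dt)\,y(t)=F(y(t-\tau))$ satisfies an algebraic differential equation, of any order, if and only if it is invariant under a time translation by a multiple of the delay. This holds for equations of arbitrary order $N$, for all nonlinear polynomials $F$ outside one explicit family, for generic rational $F$ of degree at least $N+2$, and for exponential nonlinearities. The Mackey--Glass equation with an integer exponent $q\geq3$ and the Nicholson, Ikeda and Lasota--Wa\.zewska equations are included. The same result is proved for the delay logistic equation, which is also shown to have no nonconstant elementary, Liouvillian or elliptic solution. The main tool is a finiteness theorem for the movable singularities of an algebraic differential equation of arbitrary order. As an application we characterize all exact solutions of three follow-the-leader models of traffic.
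\end{quotation}

\section{Introduction and formulation of the problem}

In the articles \cite{DKMW1,DKMW2,DKMW3} Dorodnitsyn, Kozlov, Meleshko and Winternitz developed Lie group analysis for delay ordinary differential equations (DODEs), with exact solutions as its goal. A recent survey is~\cite{DKM}. Three of their findings are our starting point.

\begin{enumerate}
\item DODEs of first and second order can be sorted into classes according to their Lie point symmetries.
\item A one-parameter subgroup reduces a DODE to equations for a few constants. This produces group invariant solutions.
\item In contrast to the case without delay, symmetry does not lead to the general solution. The solutions obtained belong to exceptional initial functions.
\end{enumerate}

Other constructions \cite{PSZ} also give particular solutions only. This leaves a basic question open: which solutions of a nonlinear DODE can be written down exactly, by any method at all?

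We give the word ``exact'' a very wide meaning. A function is {\it differentially algebraic} if it satisfies a nontrivial equation $Q(t,y,\dot y,\dots,y^{(r)})=0$ with a polynomial $Q$. This class contains the elementary, elliptic, hypergeometric and Painlev\'e functions. It is closed under arithmetic operations, composition, inversion, differentiation and integration. It also contains every solution obtained by reducing a DODE to a finite system of algebraic ODEs.

We consider the DODEs
\begin{equation}\label{main}
P(\partial)\,y=F(y_-),\qquad y_-=y(t-\tau),\qquad \partial=\frac{d}{dt},\qquad \tau=\mbox{const}>0,
\end{equation}
where $P$ is a complex polynomial of degree $N\geq1$, and the delay logistic equation of Hutchinson and Wright
\begin{equation}\label{logistic}
\dot u=ru\,(1-u_-),\qquad r>0 .
\end{equation}
By a solution we mean a complex valued analytic solution on a left or right half-line. The piecewise formulas of the method of steps are not solutions in this sense.

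For a rational function $F$, let $\cC$ be the smooth projective model of an irreducible component of the curve $F(z_1)=F(z_2)$. Let $g$ be its genus, and let $p_b$ be the order of a pole $b\in\cC$ of the function $F(z_1)$. We put
\begin{equation}\label{chi}
\chi(\cC)=2g-2+\sum_b\max\Big(0,\,1-\frac{p_b}{N+1}\Big).
\end{equation}

\begin{theorem}\label{T}
Consider either the DODE \eqref{logistic}, or the DODE \eqref{main} in one of the following cases.
\begin{enumerate}
\item[\rm (A)] $F$ is a polynomial of degree $q\geq2$, not of the form $a(z-c)^q+P(0)c$.
\item[\rm (B)] $F$ is a rational function of degree $q\geq N+2$, and $\chi(\cC)>0$ for every component $\cC$ other than the diagonal.
\item[\rm (C)] $P(0)\neq0$, and either $F(z)=G(e^{\mu z})$ with a nonconstant Laurent polynomial $G$, or $F(z)=\beta z^pe^{-\mu z}$ with an integer $p\geq1$. Here $\beta,\mu\in\C^*$.
\end{enumerate}
Then a solution is differentially algebraic if and only if it is invariant under the translation $t\mapsto t+M\tau$ for some integer $M\geq1$.
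\end{theorem}

Thus the exact solutions are the equilibria and the solutions invariant under a discrete subgroup of the symmetry group $\exp(\varepsilon\partial_t)$ that is commensurable with the delay. The ``if'' part is elementary: for such a solution the functions $y(t-j\tau)$, $0\leq j<M$, satisfy a closed system of ODEs. This is the reduction of Kaplan and Yorke \cite{KY}. The theorem says that no other reduction to finitely many algebraic ODEs exists.

The condition in (B) is easy to check. Suppose that $q\geq N+2$ and that all poles of $F$ on the Riemann sphere are simple. If $z_1$ has degree $\delta$ on $\cC$, then so does $z_2$, and $F(z_1)$ has $\delta q$ simple poles on $\cC$. Hence $\chi(\cC)\geq\delta qN/(N+1)-2$. This is positive unless $N=1$, $q\leq4$ and $\delta=1$, in which case $F$ is invariant under a nontrivial M\"obius transformation. So (B) holds for generic $F$ of every degree $q\geq N+2$. It holds for $F=\beta z/(1+z^q)$ with $N=1$ and any $q\geq3$, because a M\"obius symmetry must fix the simple zero $0$ and the multiple zero $\infty$, and is then the identity.

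Theorem~\ref{T} therefore covers the equations $\dot y=-\gamma y+F(y_-)$, $\gamma\neq0$, with
\[
F=\frac{\beta z}{1+z^q}\ \ (q=3,4,\dots),\qquad F=\beta ze^{-z},\qquad F=\beta\sin z,\qquad F=\beta e^{-z}.
\]
These are the models of Mackey and Glass \cite{MG}, Nicholson, Ikeda, and Lasota and Wa\.zewska. The orbits on their attractors are analytic by a theorem of Nussbaum \cite{Nus}. Hence no connecting or chaotic orbit, and no periodic orbit whose period is incommensurable with $\tau$, is differentially algebraic.

Some restrictions on $F$ are necessary. The function $y=4\lambda\,2^t\exp(2^t)$, $\lambda=\ln2$, solves $\dot y-\lambda y=y(t-1)^2$, which belongs to the family excluded in (A). For every $P$ the function $y=1/t$ solves \eqref{main} with a suitable rational $F$ of degree $N+1$.

The model for results of this kind is H\"older's theorem on the gamma function \cite{Hol}. It was extended to Poincar\'e functions by Ritt \cite{Ritt} and to linear difference equations by Adamczewski, Dreyfus and Hardouin \cite{ADH}. Li and Scanlon \cite{LS} describe the difference-differential equations that a solution of an ODE can satisfy when the ODE is minimal in the sense of model theory. For nonlinear DODEs, Halburd and Korhonen \cite{HK} and others (see \cite{XC} for equations of logistic type) obtained restrictions on solutions that are meromorphic in the whole plane and grow slowly. We borrow from \cite{HK} the idea of following a singularity through the equation and counting its descendants. However, we assume nothing about the continuation of the solution, its growth, or the ODE that it might satisfy. The counting is done on the phase space of that unknown ODE. We know of no earlier proof of Theorem~\ref{T} for any of the models named above.

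Section~\ref{S2} contains the finiteness theorem for movable singularities, and Section~\ref{S3} the estimates of heights. Cases (A) and (B) are proved in Section~\ref{S4} and case (C) in Section~\ref{S5}. The delay logistic equation is treated in Section~\ref{S6} and traffic models in Section~\ref{S7}. The results are summarized in Section~\ref{S8}.

\section{Movable singular points of algebraic ODEs}\label{S2}

Let $K$ be a finitely generated extension of $\C$ of transcendence degree $d\geq1$, with a derivation $\partial$ whose field of constants is $\C$. We also write $\dot f$ for $\partial f$.

A valuation $\nu$ of $K$ is a {\it movable point} if its residue field $\kappa$ has transcendence degree $d-1$ over $\C$ and $\nu$ is induced by an embedding
\[
K\longrightarrow\bar\kappa((s^{1/e})),\qquad \partial=\frac d{ds},\qquad \nu(s)=1 .
\]
The image of $f\in K$ is its {\it expansion} at $\nu$. A movable point is thus a family of Puiseux series solutions with the largest possible number of free parameters. Geometrically it is a divisor, on some birational model of the phase space, that the trajectories cross in finite time.

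The completion of $K$ at $\nu$ contains $s$, since $\partial s=1$ can be solved in it by successive approximations. So the completion is stable under $s\partial$, and it contains each single term of each expansion. It follows that $\nu(K^*)=\frac1e\Z$, where $e=e(\nu)$ is the least common denominator of all exponents. We call $e(\nu)$ the {\it index} of $\nu$. For index $1$ the completion is $\kappa((s))$. In a finite extension of fields, restrictions and extensions of movable points are again movable, by Puiseux's theorem.

\begin{theorem}\label{fin}
Let $x\in K\setminus\C$.
\begin{enumerate}
\item[\rm (i)] As $\nu$ runs over all movable points, $\nu(x)$ takes finitely many values.
\item[\rm (ii)] Only finitely many movable points of a given index satisfy $\nu(x)\neq0$.
\end{enumerate}
\end{theorem}

For $d\leq3$ statements of this kind follow from the resolution of singularities of vector fields \cite{Sei,MP}. The proof below works for all $d$ and does not resolve the vector field.

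\medskip

\begin{proof}
Since we may replace $x$ by $1/x$, it suffices to consider the set $\Sigma$ of movable points with $\nu(x)>0$. Put $\theta=(x/\dot x)\partial$. For $\nu\in\Sigma$ we invert the expansion of $x$ and obtain
\[
K\subset\bar\kappa((x^{1/m})),\qquad \theta=x\frac d{dx},\qquad m=e(\nu)\,\nu(x).
\]
In this proof orders of series refer to the variable $x$. Let $\delta_0=\theta$, and let $\delta_1,\dots,\delta_{d-1}$ be a basis of the $\C$-derivations of $\bar\kappa$, acting on coefficients. All $\delta_i$ commute with $\theta$. They form a basis of the $\C$-derivations from $K$ to the field of series, as one sees by applying them to $x$ and to $d-1$ elements with algebraically independent residues.

\medskip
{\it Step 1. For each $z\in K$, only finitely many complex numbers occur as the residue of $z$ at points of $\Sigma$.}

We may assume $z\notin\C$. Put $z_j=\theta^jz$, and let $r\geq1$ be the first index for which $z_0,\dots,z_r$ are algebraically dependent over $\C$. Then
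\[
dz_r=\sum_{j<r}a_j\,dz_j
\]
with elements $a_j\in K$ that do not depend on $\nu$. Suppose that the residue of $z$ at $\nu\in\Sigma$ is $\alpha\in\C$. Then every $\delta_iz$ has positive order and solves the linear equation $\theta^rw=\sum a_j\theta^jw$. The matrix $(\theta^j\delta_iz)=(\delta_iz_j)$, $j<r$, has rank $r$. So among the $\bar\kappa$-linear combinations of the $\delta_iz$ there are solutions $w_1,\dots,w_r$ with distinct positive orders $\mu_1,\dots,\mu_r$.

Regard the equations $\theta^rw_i/w_i=\sum a_j\theta^jw_i/w_i$ as a linear system for the $a_j$. Its determinant reduces to the Vandermonde determinant of the $\mu_i$. Hence $\nu(a_j)\geq0$, and the residue of $a_0$ is $\pm\mu_1\cdots\mu_r\neq0$. We can therefore write
\begin{equation}\label{form}
dz_0=\sum_{j=1}^rb_j\,dz_j,\qquad \nu(b_j)\geq0,\qquad \nu(z_j)>0\quad(1\leq j\leq r),
\end{equation}
where the $b_j\in K$ again do not depend on $\nu$.

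Let $Y$ be the affine variety with coordinate ring $\C[z_0,\dots,z_r,b_1,\dots,b_r]$, and let $W\subset Y$ be given by $z_1=\dots=z_r=0$. The identity in \eqref{form} holds between regular forms on a desingularization of $Y$. Restricting it to the preimage of $W$ gives $dz_0=0$ there. So $z_0$ takes finitely many values on $W$. By \eqref{form} the centre of $\nu$ lies in $W$, and $\alpha$ is one of these values.

\medskip
{\it Step 2. Proof of {\rm (i)}.} For $f\in K^*$ the residue of $\theta f/f$ at $\nu$ is $\nu(f)/\nu(x)$. By Step~1 this ratio takes finitely many values on $\Sigma$. For $f=\dot x$ it equals $1-1/\nu(x)$, which proves (i).

\medskip
{\it Step 3. Proof of {\rm (ii)}.} By (i) we may fix both $e$ and $m$. Complete $x$ to a transcendence basis $x,f_1,\dots,f_{d-1}$. By Step~2 we can multiply the $f_l$ by a power of $x$ so that $\nu(f_l)\geq0$ on all of $\Sigma$. Write
\[
d(\theta f_l)\equiv\sum_nA_{ln}\,df_n\pmod{dx},\qquad A_{ln}\in K.
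\]
The determinant $J=\det(\delta_if_l)_{1\leq i,l<d}$ is nonzero and satisfies $\theta J=(\operatorname{tr}A)J$. So the order of $J$ is the residue of $\operatorname{tr}A$. By Step~1 it is at most a number $B$ independent of $\nu$.

Consider the coefficients of the $f_l$ at exponents $\leq B$. If they generated a field of transcendence degree less than $d-1$, a nonzero combination of $\delta_1,\dots,\delta_{d-1}$ would annihilate them, and $J$ would have order greater than $B$. So $d-1$ of them are algebraically independent.

Put $\pi=x^{1/m}$. Up to factorials, these coefficients are the residues of elements $g_1,\dots,g_{d-1}$ taken from the finite list $(d/d\pi)^if_l\in K(\pi)$, $i\leq mB$. The valuation induced on $\C(\pi,g_1,\dots,g_{d-1})$ is then $1/e$ times the order of vanishing at $\pi=0$. The field $K(\pi)$ is a finite extension of this field. Each of the finitely many choices of $g_1,\dots,g_{d-1}$ thus leaves finitely many possibilities for $\nu$.
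\end{proof}

\section{Heights and finiteness criteria}\label{S3}

Let $V$ be a smooth projective variety with function field $K$. We use the following form of the Darboux--Jouanolou theorem \cite{BLLM}. If a derivation of a finitely generated $\C$-domain has no constants in the fraction field other than $\C$, then it preserves only finitely many prime ideals of height one.

Let $S$ be a finite set of prime divisors of $V$ containing the poles of the vector field $\partial$ and all invariant divisors. We are free to enlarge $S$. By Taylor's formula, every prime divisor outside $S$ is a movable point of index~$1$. For $D\in S$ we choose $j_D\geq0$ such that
\begin{equation}\label{jD}
\ord_D\dot f\geq\ord_Df-j_D\qquad\mbox{for all }f\in K^*.
\end{equation}
In characteristic zero \eqref{jD} remains true for every extension of $\ord_D$ to a finite extension of $K$.

Fix a projective embedding of $V$. The {\it height} of $f\in K$ is the degree of its polar divisor,
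\[
h(f)=\sum_D\deg D\cdot\max(0,-\ord_Df).
\]
In a finite extension $E$ of $K$ one sums over the extensions $v$ of the $\ord_D$, with weights $\deg D\cdot[E_v:K_D]/[E:K]$. We use the standard properties of heights \cite{Lang}:
\begin{itemize}
\item the product formula holds;
\item $h(f+f')$ and $h(ff')$ are at most $h(f)+h(f')$;
\item $h(R(f))=\deg R\cdot h(f)$ for $R\in\C(z)$;
\item roots of polynomials with bounded degree and coefficients of bounded height have bounded height.
\end{itemize}
Outside $S$ a differentiation creates no poles and raises the order of a pole by one. With \eqref{jD} this gives
\begin{equation}\label{hP}
h(P(\partial)f)\leq(N+1)\,h(f)+O(1),\qquad f\in K.
\end{equation}

Let $\cC$ be a smooth projective complex curve of genus $g$, and let $\varphi\in\cC(E)$ be a nonconstant point. For $b\in\cC(\C)$ with local coordinate $z_b$, put $(\varphi\cdot b)_v=v(z_b(\varphi))$ if $\varphi$ reduces to $b$ at $v$, and $(\varphi\cdot b)_v=0$ otherwise. The weighted sum of these numbers does not depend on $b$: it is the normalized degree of $\varphi$ on a general curve section. We denote it by $h(\varphi)$. Then $h(f(\varphi))=\deg f\cdot h(\varphi)$ for $f\in\C(\cC)$.

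The next lemma is a version of the second main theorem for function fields, proved in the usual way (compare \cite{Voj}).

\begin{lemma}\label{smt}
Let numbers $\varepsilon_b\in[0,1]$, almost all zero, satisfy $\chi=2g-2+\sum\varepsilon_b>0$. Assume that $E/K$ is unramified outside $S$. Assume also that for $v$ outside $S$ each nonzero number $n=(\varphi\cdot b)_v$ satisfies $n-1\geq\varepsilon_bn$. Then
\[
h(\varphi)\leq\chi^{-1}\sum_{D\in S}j_D\deg D .
\]
\end{lemma}

\begin{proof}
Take a nonzero rational differential $\omega=f\,dz$ on $\cC$ and put $\psi=f(\varphi)\,\partial(z(\varphi))\in E^*$. Outside $S$ the derivation lowers a positive order by one and creates no poles, so
\[
v(\psi)\geq\sum_b(\ord_b\omega+\varepsilon_b)\,(\varphi\cdot b)_v .
\]
Over $D\in S$ the same inequality holds with $j_D$ subtracted on the right, by \eqref{jD}. The product formula gives $0\geq\chi\,h(\varphi)-\sum j_D\deg D$.
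\end{proof}

Periodicity will be deduced from the fact that the shifts of a solution lie in a finite set. A similar device is used for ODEs by Eremenko \cite{Ere}. We need two criteria of finiteness.

\begin{lemma}\label{top}
Let $W\subset K$ be a finite-dimensional vector space, and let $\Phi:W\to K$ be a polynomial map whose homogeneous part of highest degree vanishes only at $0$. Then $\Phi$ has finitely many zeros.
\end{lemma}

\begin{proof}
The projective closure of the zero set does not meet the hyperplane at infinity.
\end{proof}

We apply this to spaces of functions that are regular outside $S$ and have poles of bounded order on $S$. Such spaces are finite-dimensional.

\begin{lemma}\label{fam}
Let $T:K\to K$ be a $\C$-embedding commuting with $\partial$, and let $F\in\C(z)$ have degree $q\geq N+2$. Then the equation $P(\partial)Tz=F(z)$ has only finitely many solutions $z\in K$ of height below a given bound.
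\end{lemma}

\begin{proof}
A divisor of bounded degree lies in a hypersurface section of bounded degree. So all these solutions are quotients $a/b$ with $a,b$ in a fixed finite-dimensional space $W\subset K$. The pairs $(a,b)$ that give solutions form a locally closed algebraic subset of $W\times W$. If there are infinitely many solutions, this set contains an irreducible curve $\Gamma$ along which $a/b$ is not constant.

Extend $\partial$ and $T$ to $K(\Gamma)$ by $\C(\Gamma)$-linearity. The generic point of $\Gamma$ gives a solution $Z\in K(\Gamma)\setminus K$. Regard $Z$ as a function on the curve $\Gamma$ over $K$. Then $\deg TZ=\deg Z>0$. The derivation $\partial$ preserves all local rings of this curve, so it creates no poles and raises the order of a pole by at most one. Hence
\[
q\deg Z=\deg P(\partial)TZ\leq(N+1)\deg Z,
\]
which is impossible.
\end{proof}

\section{DODEs with rational nonlinearities}\label{S4}

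From now on we work in the algebraic closure of the field of germs, at $+\infty$ or at $-\infty$, of functions meromorphic near the real axis. Its constants are $\C$. We fix an extension to this field of the automorphism $Tf(t)=f(t+\tau)$. It commutes with $\partial$. We write $f_n=T^nf$, and $k\langle f\rangle$ for the differential field generated by $f$ over $k$.

Let $y$ be a nonconstant differentially algebraic solution of \eqref{main}, so that
\begin{equation}\label{shift}
P(\partial)\,y_{n+1}=F(y_n),\qquad n\in\Z .
\end{equation}
We have to show that two of the $y_n$ coincide. Let $k$ be generated over $\C$ by $t$ and the functions $e^{\lambda t}$ with $P(\lambda)=0$. Then $Tk=k$, and $k$ contains the kernel of $P(\partial)$. The field $K=k\langle y\rangle$ is finitely generated over $\C$, so Sections~\ref{S2} and~\ref{S3} apply to it. In this section $F$ is rational and nonconstant.

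\begin{lemma}\label{endo}
We have $TK\subset K$, and $K=TK(y)$ is a finite extension of $TK$.
\end{lemma}

\begin{proof}
Since $F(y)\in TK$, the field $E=TK(y)$ is a finite differential extension of $TK$. It contains $K$ and has the same transcendence degree, so it is also finite over $K$. The normalized trace $z\in K$ of $y_1$ satisfies $P(\partial)z=F(y)$. Hence $y_1-z\in k$ and $E=K$.
\end{proof}

If $\nu$ is a movable point of $K$, then so is $\nu\circ T$. The expansion of $f$ at $\nu\circ T$ is that of $Tf$ at $\nu$. The index of $\nu\circ T$ divides that of $\nu$, and every movable point has the form $\nu\circ T$.

Solving the DODE backwards in time requires inverting $F$, and this normally creates branch points. The following lemma shows that a differentially algebraic solution must avoid this.

\begin{lemma}\label{branch}
If the restriction to $TK$ of a movable point $\nu$ of $K$ has index $1$, then $\nu$ has index $1$.
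\end{lemma}

\begin{proof}
Suppose that $e(\nu)>1=e(\nu\circ T)$. Choose $\nu_0=\nu,\nu_1,\nu_2,\dots$ with $\nu_{n+1}\circ T=\nu_n$. All these points have index greater than $1$. They are distinct, since otherwise $\nu=\nu\circ T^j$ for some $j\geq1$, and $\nu$ would have index $1$.

We claim that their indices are bounded. At $\nu_{n+1}$ the elements of $TK$, among them $F(y)$, have exponents in $\frac1{e(\nu_n)}\Z$. Let $c$ be the residue of $y$ there, possibly $\infty$. If $c$ is not a critical point of $F$, local inversion of $F$ gives $e(\nu_{n+1})=e(\nu_n)$.

Otherwise let $x_c$ be $y-c$, or $1/y$ if $c=\infty$. Then $x_c$ is a power series in a root of $F(y)-F(c)$, or of $1/F(y)$ if $F(c)=\infty$, and this root has order $\nu_{n+1}(x_c)$. So the exponents of $y$ lie in the group generated by $1/e(\nu_n)$ and $\nu_{n+1}(x_c)$. There are finitely many critical points, and by Theorem~\ref{fin}(i) finitely many possible values $\nu_{n+1}(x_c)$. The claim follows.

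By Theorem~\ref{fin}(ii), for large $n$ neither $y$ nor $P(\partial)y$ has a pole at $\nu_n$. The elements of $k$ have integer exponents, so $y$ has a least noninteger exponent $\beta_n>0$ at $\nu_n$. Consider the identity $P(\partial)Ty=F(y)$ at $\nu_{n+1}$. The least noninteger exponent on the left is $\beta_n-N$. On the right neither $y$ nor $F(y)$ has a pole, so the least noninteger exponent is at least $\beta_{n+1}$. Thus $0<\beta_{n+1}\leq\beta_n-N$ for all large $n$, a contradiction.
\end{proof}

We call a differential $k$-embedding $\sigma:K\to\bar K$ {\it admissible} if $\sigma(TK)=TK$. Let $\cC_\sigma$ be the smooth projective curve with function field $\C(y,\sigma y)$. For $n\geq0$ the pair $(y_n,T^n\sigma y)$ defines a point $\varphi_n$ of $\cC_\sigma$ over $E_n=K(T^n\sigma y)$.

\begin{lemma}\label{unram}
If $\sigma$ is admissible, then $E_n/K$ is unramified outside $S$.
\end{lemma}

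\begin{proof}
A divisor outside $S$ restricts to a movable point of index $1$ of $T^{n+1}K$. The extension $T^n\sigma K\supset T^{n+1}K$ is isomorphic to $K\supset TK$ by the differential isomorphism $T^n\sigma$. By Lemma~\ref{branch}, $T^n\sigma y$ has only integer exponents at every extension of this divisor.
\end{proof}

\begin{theorem}
Theorem~\ref{T} holds in case {\rm (B)}.
\end{theorem}

\begin{proof}
By Lemma~\ref{fam} it suffices to find infinitely many indices $n$ for which $y_n$ lies in $K$ and has bounded height. There are two cases.

\begin{enumerate}
\item $TK=K$. Then $y_n\in K$ for all $n\in\Z$. From \eqref{shift} and \eqref{hP} we get
\[
q\,h(y_{-n-1})\leq(N+1)\,h(y_{-n})+O(1).
\]
Since $q>N+1$, the heights $h(y_{-n})$, $n\geq0$, are bounded.

\item $TK\neq K$. Let $\sigma\neq\mathrm{id}$ be an embedding of $K$ over $TK$. Then $\sigma y\neq y$ and $F(\sigma y)=F(y)$, so $\cC_\sigma$ is one of the curves in (B). Outside $S$, every pole of $F(y_n)=P(\partial)y_{n+1}$ has order at least $N+1$. So if $m=(\varphi_n\cdot b)_v\neq0$ for a pole $b$ of $F(z_1)$ and $v$ outside $S$, then $p_bm\geq N+1$. This is the same as
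\[
m-1\geq\Big(1-\frac{p_b}{N+1}\Big)m .
\]
Lemmas~\ref{unram} and~\ref{smt} now bound $h(\varphi_n)$, and hence $h(y_n)$, for $n\geq0$.
\end{enumerate}
\end{proof}

For polynomials we also use the Kolchin--Ostrowski theorem \cite{Kol}. Let $E$ be a differential field containing the constants. If $u,v$ are algebraically dependent over $E$ and have logarithmic derivatives in $E$, then $u^iv^j\in E$ for some integers $(i,j)\neq(0,0)$.

\begin{theorem}
Theorem~\ref{T} holds in case {\rm (A)}.
\end{theorem}

\begin{proof}
Add the poles of $y$ to $S$. Outside $S$, equation \eqref{shift} shows that $y_n$ has a pole if and only if $y_{n+1}$ has one. So every $y_n$ that lies in $K$ is regular outside $S$. Apply Lemma~\ref{top} to $\Phi(z)=F(z)-P(\partial)Tz$, whose highest part is a multiple of $z^q$. It shows that $y$ is periodic as soon as $y_n$ lies in $K$ and has bounded height for infinitely many $n$.

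If $TK=K$, let $m_n\geq0$ be the order of the pole of $y_{-n}$ at $D\in S$. Then $qm_{n+1}\leq m_n+Nj_D$, so the $m_n$ are bounded and we are done.

It remains to exclude the situation where $TK\neq K$ and $h(y_n)\to\infty$ as $n\to+\infty$. Consider any admissible $\sigma$ with
\begin{equation}\label{adm}
F(\sigma y)=\zeta F(y)+b,\qquad \zeta\in\C^*,\quad b\in\C .
\end{equation}
At infinity \eqref{adm} has the $q$ unramified branches $\sigma y=\zeta^{1/q}y+O(1)$. So $y$ and $\sigma y$ have the same poles on $\cC_\sigma$, all of them simple. Outside $S$ the points $\varphi_n$ never reduce to these poles, and we can give the poles the weight $1$ in Lemma~\ref{smt}. Since the heights are unbounded, $\cC_\sigma$ has genus $0$ and at most two poles. If there is one pole, $\sigma y$ is an affine function of $y$. We distinguish two cases.

\medskip
{\it 1. For every admissible $\sigma$ satisfying a relation \eqref{adm}, $\sigma y$ is affine in $y$.}

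Start with an embedding $\sigma_0\neq\mathrm{id}$ of $K$ over $TK$. Suppose that $\sigma_j$ has been constructed and that $\sigma_jy=A_j(y)=\zeta_jy+b_j$. Then $\sigma_j$ is an automorphism of $K$. We extend the automorphism $T\sigma_jT^{-1}$ of $TK$ to an admissible embedding $\sigma_{j+1}$. By \eqref{shift} it satisfies a relation \eqref{adm}, so the construction continues, and
\begin{equation}\label{chain}
F\circ A_0=F,\qquad F\circ A_{j+1}=\zeta_jF+P(0)\,b_j .
\end{equation}
A nontrivial translation cannot preserve $F$, so $\zeta_0\neq1$. Moreover $\zeta_0^q=1$ and $\zeta_{j+1}^q=\zeta_j$. Hence the $\zeta_j$ are distinct.

By \eqref{chain} all the $A_j$ permute the critical points of $F$. A finite set with at least two points is preserved by only finitely many affine maps. So $F=a(z-c)^q+b$, and every $A_j$ fixes $c$. Evaluating \eqref{chain} with $j=0$ at $c$ gives $b=\zeta_0b+P(0)(1-\zeta_0)c$, that is, $b=P(0)c$. This is the excluded family.

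\medskip
{\it 2. For one such $\sigma$ the function $y$ has two poles on $\cC_\sigma$.}

In a suitable coordinate $u$ on $\cC_\sigma$ we have $y=c+\alpha(u+u^{-1})$ with $\alpha\neq0$. Put
\[
\ell=\frac{\dot u}u,\qquad \lambda=\ell^2=\frac{\dot y^2}{(y-c)^2-4\alpha^2}\in K .
\]
For $n\geq0$ the function $u_n\in E_n$ has no zeros or poles outside $S$. By Lemma~\ref{unram} and \eqref{jD}, all $\lambda_n$, $n\geq0$, lie in one finite-dimensional space $W$.

The elements $f\in K$ with $\sup_{n\geq0}h(f_n)<\infty$ form a differential subfield stable under $T$. Let $E$ be its algebraic closure. Then $\ell\in E$, while $y$, and hence $u$, is transcendental over $E$.

Define the differential polynomial $Q$ by $P(\partial)u=Q(\ell)u$. Its part of highest degree is a nonzero multiple of $\ell^N$. The DODE becomes
\begin{equation}\label{cheb}
\alpha Q(\ell_1)\,u_1+\alpha Q(-\ell_1)\,u_1^{-1}+P(0)c=F\big(c+\alpha(u+u^{-1})\big).
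\end{equation}
So $u_1$ is algebraic over $E(u)$. By the Kolchin--Ostrowski theorem, $u_1=au^\rho$ with $a\in E$ and $\rho\in\Q$. Comparing the extreme powers of $u$ in \eqref{cheb}, we find that $\rho=\pm q$ and that $Q(\ell_1)Q(-\ell_1)$ is a constant $\gamma$. Hence $Q(\ell_n)Q(-\ell_n)=\gamma$ for all $n$.

The left side of this equation is even in $\ell_n$. After multiplication by a power of $\lambda_n$, it becomes a polynomial differential equation for $\lambda_n$ whose part of highest degree is a multiple of a power of $\lambda_n$. Lemma~\ref{top}, applied to $W$, gives $\lambda_M=\lambda$ for some $M\geq1$. Then $\ell_M=\pm\ell$, so $u_M=\mbox{const}\cdot u^{\pm1}$. But $u_M\in E\cdot u^{\pm q^M}$. This contradicts the transcendence of $u$ over $E$.
\end{proof}

\section{DODEs with exponential nonlinearities}\label{S5}

Here we use the theorem of Ax \cite{Ax}. Suppose that $\dot u_i=u_i\dot y_i$ and $u_i\neq0$ for $i=1,\dots,n$, and that the $y_i$ are linearly independent over $\Q$ modulo constants. Then $\C(y_1,\dots,y_n,u_1,\dots,u_n)$ has transcendence degree at least $n+1$.

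\begin{theorem}
Theorem~\ref{T} holds in case {\rm (C)}.
\end{theorem}

\begin{proof}
After rescaling $y$ we have $\mu=1$. Write $F(z)=R(z,e^z)$, where $R$ is $G(u)$ or $\beta z^pu^{-1}$. With $k$ and $K$ as in Section~\ref{S4}, put
\[
u=e^y,\qquad w=F(y)=P(\partial)y_1,\qquad L=K(u),\qquad K_w=k\langle w\rangle\subset L\cap TK .
\]
Since $\dot y=\dot w/F'(y)$, we have $L=K_w(y,u)$, and this field is algebraic over $K_w(y)$. Let $\epsilon$ and $\epsilon'$ be the transcendence degrees of $L/K$ and $TK/K_w$. As $K\cong TK$, the transcendence degree of $L/K_w$ is $\epsilon+\epsilon'$. So $\epsilon+\epsilon'\leq1$.

The extension $TK/K_w$ is generated by a solution of a linear equation whose homogeneous solutions lie in $k$. Its differential Galois group is therefore a vector subspace of $\ker P(\partial)$, of dimension $\epsilon'$, acting on $y_1$ by translations. In particular $TK=K_w$ if $\epsilon'=0$.

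\medskip
{\it 1. $\epsilon=0$, $\epsilon'=1$.} There is a nonzero $\eta\in\ker P(\partial)$ such that $y\mapsto y+c\eta$ defines an automorphism of $K$ for every $c\in\C$. Since $P(0)\neq0$, $\eta$ is not constant. Extend this automorphism to an automorphism $\sigma_c$ of $\bar K$, which contains $u$. The element $\sigma_cu/u\in\bar K$ has logarithmic derivative $c\dot\eta$. We take many values of $c$ that are independent over $\Q$. Ax's theorem then contradicts the finiteness of the transcendence degree of $\bar K$.

\medskip
{\it 2. $\epsilon=1$, $\epsilon'=0$.} Now $u$ is transcendental over $K$, and $y$ is transcendental over $K_w=TK$. We shall construct too many symmetries of the ODE satisfied by $y$.

Let $\g$ be the set of $a\in L$ for which there is a $k$-derivation of $L$, commuting with $\partial$, with $y\mapsto a$ and $u\mapsto ua$. It is a Lie algebra. It is finite-dimensional over $\C$, because its elements solve the linearization of the minimal ODE of $y$ over $k$. On $\g\cap k(y,u)$ the bracket is $[a,b]=a\,Db-b\,Da$, where $D=\partial_y+u\partial_u$.

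Observe that a derivation $\delta$ of $L$ with $\delta K_w=0$ and $\delta u=u\,\delta y$ is zero, since $0=\delta w=F'(y)\,\delta y$. Now let $\delta$ be a derivation that preserves $K_w$, commutes with $\partial$ on $K_w$, and has $\delta u/u-\delta y$ constant. The observation applies to $[\delta,\partial]$, so $\delta$ commutes with $\partial$ on $L$. Let $\delta_1$ be the derivation of $L$ over $K$ with $\delta_1u=u$. It commutes with $\partial$. We obtain three kinds of elements of $\g$.

\begin{itemize}
\item[(a)] The derivation $\delta$ over $K_w$ with $\delta y=-uR_u/F'(y)$ has $\delta u/u-\delta y=1$. Taking $\delta_1-\delta$, we get $uR_u/F'(y)\in\g$.
\item[(b)] Suppose that $1\in\g$. Conjugation by $T$ gives a derivation of $K_w=TK$ with $y_1\mapsto1$ and $w\mapsto P(0)$. Extend it to $L$ by $y\mapsto P(0)/F'(y)$. Then $u\mapsto uP(0)/F'(y)$, so $1/F'(y)\in\g$.
\item[(c)] Suppose that $uR_u=j(w-b)$ with constants $j\neq0$ and $b$. Then $\delta_1$ preserves $K_w=TK$, and $P(\partial)\delta_1y_1=j(w-b)$. Conjugation by $T^{-1}$ gives a derivation of $K$ with $y\mapsto j(y+\eta)$, where $\eta\in k$ and $P(\partial)\eta=-b$. Extend it to $L$ by $u\mapsto j(y+\eta)u$. Thus $y+\eta\in\g$.
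\end{itemize}

Let $R=G(u)$. By (a) and (b), $\g$ contains $1$ and $1/(uG'(u))$. It therefore contains all derivatives of the latter by $u\partial_u$. As $\dim\g<\infty$, the function $uG'(u)$ has no zeros in $\C^*$, that is, $G=b+\beta u^j$. Then $u^{-j}\in\g$, and $y+\eta\in\g$ by (c). Repeated brackets give elements $f_n(y)u^{-j}$ with polynomials $f_n$ over $k$ of every degree $n$. This is a contradiction.

Let $R=\beta y^pu^{-1}$. By (a) and (c), $\g$ contains $y/(y-p)$ and $y+\eta$ with $P(\partial)\eta=0$. Since $P(0)\neq0$, we have $\eta\neq-p$. Repeated brackets give poles of every order at $y=p$, again a contradiction.

\medskip
{\it 3. $\epsilon=\epsilon'=0$.} The fields $K$, $L$, $K_w$ and $TK$ have the same algebraic closure. It is stable under $T$, so it contains all $y_n$ and $u_n$. By Ax's theorem the $y_n$ span a finite-dimensional space over $\Q$ modulo constants. Choose a basis $y_{n_1},\dots,y_{n_l}$, and a finite extension $E$ of $K$ containing the $y_{n_i}$ and $u_{n_i}$.

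All $y_n$ and $P(\partial)y_n$ lie in a finite-dimensional subspace of $E$. The equation $R(y_n,u_n)=P(\partial)y_{n+1}$ then shows that the $u_n$ have bounded height and bounded degree over $E$. On a smooth projective model of $E$, the divisor of $u_n$ is a rational combination of the divisors of the $u_{n_i}$. Its coefficients are bounded, and so are their denominators. Hence two of the $u_n$ have the same divisor, and their ratio is constant. This gives $y_M=y+c$ for some $M\geq1$ and $c\in\C$.

The DODE now implies $F(z+c)=F(z)+P(0)c$ identically in $z$. For $F=G(e^z)$ we compare constant terms, and for $F=\beta z^pe^{-z}$ we let $z\to+\infty$. In both cases $P(0)c=0$, so $c=0$.
\end{proof}

\section{The delay logistic equation}\label{S6}

Equation \eqref{logistic} needs an additional, arithmetic argument. Remark~\ref{landen} explains why.

\begin{theorem}\label{Tlog}
Theorem~\ref{T} holds for the DODE \eqref{logistic}.
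\end{theorem}

\begin{proof}
Let $u$ be a nonconstant differentially algebraic solution, and put $K=\C\langle u\rangle$. Since
\begin{equation}\label{back}
u_{-1}=1-\frac{\dot u}{ru},
\end{equation}
the field $K_-=T^{-1}K$ lies in $K$. The extension $K=K_-(u)$ is finite, of some degree $m$. As $\dot u/u\in K_-$, the conjugates of $u$ over $K_-$ are constant multiples of $u$. So $u^m\in K_-$, and the Galois group is generated by $\iota:u\mapsto\zeta u$, where $\zeta$ is a primitive $m$-th root of unity.

\medskip
{\it 1. $u$ has no zero at a movable point of index $1$.} Then the same is true for all $u_{-n}$, $n\geq0$. Add the poles of $u$ to $S$. By \eqref{back}, induction and \eqref{jD}, the $u_{-n}$ are regular outside $S$ and have poles of bounded order on $S$. They are zeros of the map $\Phi(z)=rz\,T^{-1}z-rz+\dot z$. Lemma~\ref{top} shows that $u$ is periodic.

\medskip
{\it 2. $u$ has a zero at a movable point $\nu$ of index $1$.} We show that this is impossible. By \eqref{back}, all $u_{-n}$ with $n\geq1$ have simple poles at $\nu$, with leading term $1/(rs)$ for $n\geq2$. The points $\nu\circ T^{-n}$, $n\geq1$, are thus poles of $u$ of index $1$. By Theorem~\ref{fin}(ii) this sequence is eventually periodic. Let $\nu_*=\nu_*\circ T^{-M}$ be a point of the cycle. The zero $\nu$ does not belong to the cycle. Hence two distinct points have the same restriction to $K_-$, and $m\geq2$.

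Extend the automorphism $T^{-1}\iota T$ of $K_-$ to an embedding $\sigma:K\to\bar K$, and put $v=\sigma u$. Since $\sigma u_{-1}=\zeta u_{-1}$, we have
\[
\frac{\dot v}v-r=\zeta\Big(\frac{\dot u}u-r\Big).
\]
At an extension of $\nu$ the coefficients of $s^{-1}$ give $\nu(v)=\zeta\,\nu(u)$. So $\zeta$ is rational, which means $\zeta=-1$ and $m=2$. The product $X=uv$ then satisfies $\dot X=2rX$. Consequently
\[
T^{-1}X=\varrho X,\qquad \varrho=e^{-2r\tau}\in(0,1),\qquad X^2=u^2\sigma(u^2)\in K .
\]
We prove that $\varrho$ is an algebraic integer and that a positive power of $\varrho$ is rational. That power would be an integer between $0$ and $1$, which is the desired contradiction.

\medskip
{\it $\varrho$ is an algebraic integer.} The field $E=K(X)$ is mapped into itself by $T^{-1}$, and it contains $\sigma K=K_-(v)$. The element $f=T(u^2)$ lies in $K$. The logarithmic derivatives of $f$ and $\sigma f$ are $2r(1-u)$ and $2r(1-v)$. Hence $2r(1-u_{-n})$ and $2r(1-v_{-n})$ are logarithmic derivatives of elements of $E$ for all $n\geq0$.

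Take any non-archimedean absolute value on $\C$. Extend it by the Gauss norm to the field generated by a transcendence basis of $E$, and then to $E$. The partial derivatives are bounded operators for the Gauss norm, and they remain bounded on a finite extension of the completion. So $|\dot z|\leq C|z|$ on $E$ for some constant $C$. It follows that $|u_{-n}v_{-n}|=|\varrho|^n|X|$ is bounded, and $|\varrho|\leq1$. A complex number with this property for every non-archimedean absolute value is an algebraic integer.

\medskip
{\it A power of $\varrho$ is rational.} At $\nu_*$ we have
\[
u=\frac1{rs}\Big(1+\sum_{i\geq1}a_is^i\Big),\qquad \kappa=\C(a_1,a_2,\dots).
\]
The map $T^{-M}$ extends to the completion $\kappa((s))$, fixes $s$, and induces a map $\Theta$ of $\kappa$. By \eqref{back},
\[
\Theta a_i=(-i)^Ma_i+\mbox{a polynomial in }a_1,\dots,a_{i-1}.
\]
So $\Theta$ is an automorphism of each field $\kappa_i=\C(a_1,\dots,a_i)$.

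We claim that if $\Theta z=\lambda z$ with $z\in\kappa_i^*$ and $\lambda\in\C$, then a positive power of $\lambda$ is rational. This is clear for $i=0$. If $a_i$ is algebraic over $\kappa_{i-1}$, the norm of $z$ is an eigenvector in $\kappa_{i-1}$ whose eigenvalue is a positive power of $\lambda$. If $a_i$ is transcendental over $\kappa_{i-1}$, let $c\,a_i^n$ be the leading term of $z$ at $a_i=\infty$. Then $c\in\kappa_{i-1}$ is an eigenvector with eigenvalue $\lambda(-i)^{-Mn}$. The claim follows by induction.

Finally, $X^2\in K$ has a constant logarithmic derivative, so it is a unit at $\nu_*$. Its residue is an eigenvector of $\Theta$ with eigenvalue $\varrho^{2M}$.
\end{proof}

\begin{remark}\label{landen}\rm
For complex $r$ the second case does occur. Let $w(x)$ be an elliptic function with $w_x^2=(w^2-1)(w^2-a^2)$, $a=1+\sqrt2$, and let $\lambda=i\sqrt2$. The functions $-w_x/w$ and $\lambda w(\lambda x)$ satisfy the same first-order equation, which is an instance of Landen's transformation. After a translation of the argument of $w$ they coincide. Then $u=e^{rt}w(e^{rt})$ is a meromorphic solution of $\dot u=ru(1-u_-)$ for $e^{-r\tau}=\lambda$. Here $\varrho=-2$.
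\end{remark}

For this equation we can also decide whether the remaining periodic solutions have a closed form. We call a function {\it solvable by first-order equations} if it lies in the last field of a tower $\C=E_0\subset E_1\subset\dots\subset E_l$ of differential fields in which each step has transcendence degree at most $1$. This includes elementary and Liouvillian functions. It also includes expressions built from elliptic functions and from solutions of second-order linear ODEs, such as Bessel and hypergeometric functions.

\begin{theorem}\label{closed}
No nonconstant solution of \eqref{logistic} is solvable by first-order equations.
\end{theorem}

\begin{proof}
Such a solution $u$ is differentially algebraic, so $u_{-M}=u$ for some $M\geq1$ by Theorem~\ref{Tlog}. Take the least $i$ for which $u$ is algebraic over $E_{i+1}$, and let $E$ be the algebraic closure of $E_i$. Then $E\langle u\rangle$ is the function field of a curve over $E$, and it contains all $u_{-n}$. Choose a pole of $u$ on this curve, with local parameter $\pi$.

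If $\dot\pi$ vanished at the pole, all logarithmic derivatives would be regular there. By \eqref{back} so would be $u=u_{-M}$. Hence $\dot\pi$ does not vanish. The derivation $(\pi/\dot\pi)\partial$ then fixes $\pi$ and maps the valuation ring into its maximal ideal. Its kernel is therefore a coefficient field of the completion. With $s=\int d\pi/\dot\pi$ we obtain Puiseux expansions in which $\partial=d/ds$. By \eqref{back} and periodicity, every $u_{-n}$ has the leading term $1/(rs)$.

Suppose that $u\neq u_{-j}$. Let $\beta>0$ be the least exponent for which $u_{-n}/u_{-n-j}=1+c_ns^\beta+\dots$ with some $c_n\neq0$. Equation \eqref{back} gives $c_{n+1}=-\beta c_n$, and periodicity forces $\beta=1$.

Apply this first with $j=1$. Either $u=u_{-1}$, or $c_n+c_{n+1}=0$. In both cases $u_{-n}/u_{-n-2}=1+o(s)$ for all $n$. The case $j=2$ now shows that $u=u_{-2}$. Then $z=u-u_{-1}$ satisfies $\dot z=rz$. Since $z$ has a real period, $z=0$. So $\dot u=ru(1-u)$, and a solution of this ODE with a real period is constant.
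\end{proof}

\section{Exact solutions of DODEs describing traffic flow}\label{S7}

Let a leading car have the position $vt$, $v>0$. Let $x(t)$ be the position of the following car and $z=vt-x$ the headway. In the model of Gazis, Herman and Rothery \cite{GHR},
\begin{equation}\label{GHR}
\ddot x=\alpha\,\dot x^{\,n_1}\,\frac{v-\dot x_-}{z_-^{\,n_2}},\qquad \alpha>0,\qquad \dot x>0 .
\end{equation}
It was observed in \cite{DKMW3} that this DODE admits the symmetry $X=\partial_t+v\partial_x$, whose invariant solutions are the uniform motions $x=vt+A$. In each of the following examples, a solution is differentially algebraic if and only if it is invariant under an element $\exp(M\tau X)$ of the same group, that is,
\begin{equation}\label{inv}
x(t+M\tau)=x(t)+vM\tau\qquad\mbox{for some integer }M\geq1 .
\end{equation}

\begin{example}
Let $n_2=0$ and $n_1=1-1/q$, where $q\geq2$ is an integer. One integration of \eqref{GHR} gives
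\[
\dot z=v-\Big(\frac\alpha q\Big)^q(z_-+C)^q .
\]
Here $P(0)=0$ and $v\neq0$, so case (A) applies for every value of $C$. Periodicity of $z$ is the same as \eqref{inv}.
\end{example}

\begin{example}
Let $n_1=1$ and $n_2=0$. Then $u=\dot x/v$ satisfies \eqref{logistic} with $r=\alpha v$. A positive periodic solution of \eqref{logistic} has mean value $1$, so Theorem~\ref{Tlog} gives \eqref{inv}. By Theorem~\ref{closed}, the uniform motions are the only solutions that are solvable by first-order equations.
\end{example}

\begin{example}
Newell's model \cite{New} has the form
\[
\dot x=V\big(1-e^{-\lambda(z_--z_0)/V}\big),\qquad \lambda>0,
\]
where we assume that the free speed $V$ exceeds $v$. The substitution
\[
u=\frac V{V-v}\,e^{-\lambda(z-z_0)/V}
\]
leads to \eqref{logistic} with $r=\lambda(V-v)/V$. The conclusions of the previous example hold again.
\end{example}

In the last two examples more can be said for short reaction times. If $r\tau\leq\pi/2$, every positive solution of \eqref{logistic} tends to $1$; this is Wright's conjecture, proved in \cite{BJ}. In that range the uniform motions are the only differentially algebraic solutions.

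\section{Conclusion}\label{S8}

We have obtained the following results.

\begin{enumerate}
\item For the DODEs of Theorem~\ref{T}, an analytic solution satisfies an algebraic ODE exactly when it is invariant under a time translation by a multiple of the delay. For these equations the search for exact solutions reduces to the study of the finite cyclic systems $P(\partial)y_{n+1}=F(y_n)$, $n\in\Z/M\Z$, and their analogues for \eqref{logistic}.

\item The delay logistic equation has no nonconstant solution that can be built from first-order equations. In the corresponding traffic models, the invariant solution provided by the Lie point symmetry is the only solution of this kind.

\item For an algebraic ODE of any order, the families of movable singularities with the full number of parameters have finitely many leading exponents, and there are finitely many such families of each index (Theorem~\ref{fin}). This is what forbids the creation of new singularities at every step of the delay.
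\end{enumerate}

Several cases are not covered by our proofs. They include rational $F$ of degree at most $N+1$ and those which violate the condition in (B), other than the polynomials in (A). They also include the Mackey--Glass equation with a noninteger exponent, and solution-dependent delays. For the family excluded in (A), exceptional solutions exist, but we have not classified them.

\end{document}
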